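\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\mR{{\mathbb R}}\def\mE{{\mathbb E}}\def\mP{{\mathbb P}}\def\mX{{\mathbb X}}
\def\sK{{\mathscr K}}\def\cJ{{\mathcal J}}\def\cS{{\mathcal S}}
\def\e{{\mathrm e}}\def\ii{{\mathrm i}}\def\dif{{\mathrm d}}
\def\p{\partial}\def\eps{\varepsilon}\def\<{\langle}\def\>{\rangle}
\allowdisplaybreaks

\begin{document}

\title[Kinetic maximal regularity under bounded curvature]{$L^p$-maximal hypoellipticity of kinetic Fokker-Planck operators on manifolds of bounded curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
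Let $M$ be a complete $d$-dimensional Riemannian manifold with $|{\rm Sec}|\le\kappa^2$, let $X$ be the geodesic vector field on $TM$, and let $u\in C^\infty_c(\mR\times TM)$ satisfy
$$
\p_tu+Xu+(-\Delta_v)^{\alpha/2}u=f,\qquad\alpha\in(0,2].
$$
For every $p\in(1,\infty)$ we prove that
$$
\|(-\Delta_v)^{\alpha/2}u\|_p+\|(-\Delta_H)^{\alpha/(2(1+\alpha))}u\|_p\le C\big(\|f\|_p+\kappa\,\||v|u\|_p\big),
$$
where $\Delta_H$ is the horizontal Laplacian and $C=C(d,p,\alpha)$. Nothing is assumed about the injectivity radius or the derivatives of the curvature. As a consequence, Lebeau's maximal $L^2$-estimate for the geometric Fokker-Planck operator holds in every $L^p$, $1<p<\infty$, with a constant depending only on $d,p,\kappa$. The loss of one velocity moment is optimal: when $M$ has finite volume, the weight $|v|$ can be replaced by $o(|v|)$ if and only if $M$ is flat.
\end{abstract}

\maketitle

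\section{Introduction}

Let $\alpha\in(0,2]$, and let $u$ solve the Kolmogorov equation
$$
\p_tu+v\cdot\nabla_xu+(-\Delta_v)^{\alpha/2}u=f\quad\text{in }\mR^{1+2d}.
$$
Although the diffusion acts only on the velocity, one has the global estimate
\begin{equation}\label{flat}
\|(-\Delta_v)^{\alpha/2}u\|_p+\|(-\Delta_x)^{\alpha/(2(1+\alpha))}u\|_p\le C\|f\|_p,\qquad p\in(1,\infty).
\end{equation}
For $\alpha=2$ the local theory goes back to Rothschild and Stein \cite{RS}, and the global estimate follows from the works of Bouchut \cite{Bo} and of Bramanti, Cupini, Lanconelli and Priola \cite{BCLP}. For $\alpha<2$ it is due to Alexandre \cite{Al} when $p=2$, and to Chen and Zhang \cite{CZ} for all $p$. Later developments in flat space include rough coefficients \cite{DY} and a scale of kinetic Sobolev spaces \cite{AN}.

\medskip

On a Riemannian manifold $M$, free transport becomes the geodesic vector field $X$ on $TM$, and the equation reads
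\begin{equation}\label{eq}
\sK u:=\p_tu+Xu+(-\Delta_v)^{\alpha/2}u=f\quad\text{in }\mR\times TM,
\end{equation}
where $\Delta_v$ is the Laplacian of the fibres. With $\alpha=2$ and a confining term, this is the equation of the Langevin process on $M$, and the scalar model for Bismut's hypoelliptic Laplacian \cite{Bi,BL}. Its basic regularity theorem is Lebeau's maximal estimate \cite{Le}: if $M$ is compact, then uniformly in $\tau\in\mR$,
\begin{equation}\label{Leb}
\begin{split}
&\|(|v|^2-\Delta_v)u\|_2+\|(X-\ii\tau)u\|_2+\|(-\Delta_H)^{1/3}u\|_2\\
&\qquad\le C_M\big(\|(X-\Delta_v+|v|^2-\ii\tau)u\|_2+\|u\|_2\big).
\end{split}
\end{equation}
Here $\Delta_H$ is the horizontal Laplacian. Nier, Sang and White \cite{NSW} gave a second proof, which controls the dependence on the friction. Villani \cite[Section 12]{Vi} recently obtained and extended the estimate by Bouchut's method. For the related second order operator on the unit sphere bundle of a compact manifold, Drouot \cite{Dr} proved estimates that are uniform in the strength of the noise, and Smith \cite{Sm} constructed a parametrix. To our knowledge, the global maximal estimates on $TM$ obtained so far all require $p=2$, $\alpha=2$ and $M$ compact. This leaves the question of what replaces \eqref{flat} in curved space, and of how much geometry enters the constants.

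\medskip

The difficulty can be read from the commutators. If $H$ is the horizontal gradient and $R$ the curvature tensor, then
$$
[\nabla_v,X]u=Hu,\qquad [H,X]u=-R(\nabla_vu,v)v .
$$
The second expression is quadratic in $v$. So the flat model is accurate only for times of order $1/|v|$, while the speed is unbounded and, for $\alpha<2$, has heavy tails. In coordinates, $X$ contains a drift in $v$, which is not of lower order when $\alpha\le1$. Finally, a bound on the curvature provides neither charts of uniform size nor Lipschitz bounds on the Christoffel symbols.

Our purpose is to show that a bound $|{\rm Sec}|\le\kappa^2$ is nevertheless enough. Theorem \ref{Main} states that for all $\alpha\in(0,2]$ and $p\in(1,\infty)$,
\begin{equation}\label{intro}
\|(-\Delta_v)^{\alpha/2}u\|_p+\|(-\Delta_H)^{\alpha/(2(1+\alpha))}u\|_p\le C_{d,p,\alpha}\big(\|\sK u\|_p+\kappa\,\||v|u\|_p\big).
\end{equation}
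For $M=\mR^d$ this is \eqref{flat}. Corollary \ref{Cor} extends \eqref{Leb} to all $p\in(1,\infty)$, for both the Liouville and the Gaussian measure. Theorem \ref{Rigid} shows that the weight $|v|$ in \eqref{intro} cannot be improved to $o(|v|)$ on any non-flat manifold of finite volume.

As in \cite{CZ}, the maximal estimate is derived from short time derivative bounds for the semigroup of a L\'evy driven process, without pointwise bounds on its density. In flat space these bounds come from the Fourier transform and are combined with the Fefferman-Stein theorem on Galilean cylinders. Here we prove pointwise bounds of the form
$$
t^{1/\alpha}|\nabla_vP_tf|+t^{1+1/\alpha}|HP_tf|\le C(P^0_t|f|^r)^{1/r},\qquad r>1,
$$
where $P^0_t$ is the kinetic semigroup and $P_t$ is a suitably killed version of it. We then use ergodic maximal functions, which need no cylinders. The time-weighted functional behind the pointwise bound is due to H\'erau \cite{He}. Pointwise arguments with such twisted gradients were developed for diffusions by Baudoin \cite{Ba}, and our lower bound for the jump dissipation is akin to those of Constantin and Vicol \cite{CV}. Maas and van Neerven \cite{MN} used pointwise gradient bounds to identify domains of Ornstein-Uhlenbeck operators. The comparison of two operators through square functions follows Kalton, Kunstmann and Weis \cite{KKW}. A dyadic decomposition in $|v|$ is also used in \cite{Le,NSW}.

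\medskip

Section 2 contains the gradient estimates and the square function tools. The main theorem and its corollary are proved in Section 3, and the optimality of the weight in Section 4. Three technical points are deferred to the Appendix.

We write $a\preceq b$ if $a\le Cb$, where $C$ depends only on $d,\alpha$ and the exponents in the statement at hand, unless we say otherwise. We put $\<v\>:=(1+|v|^2)^{1/2}$ and
$$
\gamma:=\frac{\alpha}{1+\alpha},\qquad A:=(-\Delta_v)^{\alpha/2},\qquad B:=(-\Delta_H)^{\gamma/2}.
$$
Note that $1/\gamma=1+1/\alpha$ and $\gamma\le2/3$.

\section{Preliminaries}

Let $(M,g)$ be a smooth complete manifold of dimension $d\ge2$ with $|{\rm Sec}|\le\kappa^2$, so that $|R|\preceq\kappa^2$. Let $OM$ be its orthonormal frame bundle, equipped with the Riemannian volume times the normalized Haar measure of the fibres. Let $H=(H_1,\dots,H_d)$ be the standard horizontal vector fields, and $H_\xi:=\xi\cdot H$ for $\xi\in\mR^d$. For $\Omega\in\mathfrak{so}(d)$, let $G_\Omega$ be the generator of $e\mapsto e\exp(s\Omega)$. Reading $R$ in the frame $e$, we have
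\begin{equation}\label{struct}
[H_\xi,H_\eta]=-G_{R(\xi,\eta)},\quad[G_\Omega,H_\xi]=H_{\Omega\xi},\quad[G_\Omega,G_{\Omega'}]=G_{[\Omega,\Omega']}.
\end{equation}
We denote by $G$ the list of the $G_\Omega$ for $\Omega$ in an orthonormal basis, and set $Y:=(H,G)$. This is a global frame on $OM$. Its linear combinations with constant coefficients are complete and divergence free.

We work on $E:=OM\times\mR^d$. A function $u:E\to(\mathbb C^d)^{\otimes k}$ is called a \emph{$k$-tensor} if
$$
u(eO,O^{-1}v)=(O^{-1})^{\otimes k}u(e,v)\quad\text{for all }O\in O(d).
$$
Through $(e,v)\mapsto ev$, the $0$-tensors are the functions on $TM$, and their $L^p$-norms are those of the Liouville measure. We have $X=v\cdot H$ and $\Delta_H=\sum_aH_a^2$. Scalar operators act on tensors componentwise. If $u$ is a $k$-tensor, then $\nabla_vu$ and $Hu$ are $(k+1)$-tensors, and
\begin{gather}
G_\Omega u=(\Omega v)\cdot\nabla_vu-\Omega u,\label{equi}\\
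\nabla_vXu=X\nabla_vu+Hu,\qquad H_\xi Xu=XH_\xi u-G_{R(\xi,v)}u.\label{comm}
\end{gather}
In \eqref{equi}, $\Omega u$ is the natural action on tensors, which is zero for $k=0$.

Horizontal Brownian motion does not explode, so $\e^{s\Delta_H}$ is a symmetric Markov semigroup. If $-D$ generates a contraction semigroup and $0<\theta<1$, then
\begin{equation}\label{frac}
D^\theta u=c_\theta\int_0^\infty(u-\e^{-sD}u)\frac{\dif s}{s^{1+\theta}},
\end{equation}
and $u$ belongs to the domain of $D^\theta$ whenever the integral converges absolutely. This defines $B$. Both $X$ and $B$ commute with multiplication by functions of $|v|$.

Fix a smooth radial dyadic partition of unity $(\chi_j)_{j\ge0}$ on $\mR^d$, with $\chi_0$ supported in $\{|v|\le2\}$ and $\chi_j$ in $\{2^{j-1}\le|v|\le2^{j+1}\}$ for $j\geq1$. The next two inequalities involve only the variable $v$. The first is a summed version of the commutator estimate in \cite[Section 2]{CZ}.

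\begin{lemma}\label{Lfibre}
Let $p\in(1,\infty)$. For every $\eps>0$ there is $C_\eps=C(\eps,d,p,\alpha)$ such that for all $u\in C_c^\infty(\mR\times TM)$,
\begin{align}
\Big(\sum_j\|[A,\chi_j]u\|_p^p\Big)^{1/p}&\le\eps\|Au\|_p+C_\eps\|u\|_p,\label{cut}\\
\|u\|_p&\le\eps\|Au\|_p+C_\eps\||v|u\|_p.\label{unc}
\end{align}
\end{lemma}

\begin{proof}
The map $v\mapsto(\chi_j(v))_j$ belongs to $C^2_b(\mR^d;\ell^p)$. Put $\delta_hu(v):=u(v+h)-u(v)$. For $\alpha<2$,
$$
[A,\chi_j]u=uA\chi_j-c_{d,\alpha}\int_{\mR^d}\delta_h\chi_j\,\delta_hu\,\frac{\dif h}{|h|^{d+\alpha}}.
$$
Choose $\beta\in((\alpha-1)^+,\alpha\wedge1)$. Since $\|\delta_hu\|_p\preceq(|h|^\beta\|A^{\beta/\alpha}u\|_p)\wedge\|u\|_p$, Minkowski's inequality bounds the left side of \eqref{cut} by $C(\|u\|_p+\|A^{\beta/\alpha}u\|_p)$. For $\alpha=2$ the same bound holds with $\beta=1$. Interpolation gives \eqref{cut}.

Next, let $p_\eps$ be the kernel of $\e^{-\eps A}$. Splitting $u$ at $|v|=\delta$ and using Young's inequality, we get
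$$
\|u\|_p\le\eps\|Au\|_p+\|\e^{-\eps A}u\|_p
\le\eps\|Au\|_p+C\|p_\eps\|_p\,\delta^{d(1-1/p)}\|u\|_p+\delta^{-1}\||v|u\|_p .
$$
For small $\delta$ the middle term can be absorbed, and \eqref{unc} follows.
\end{proof}

\subsection{Gradient estimates for the killed kinetic semigroup}

Until Subsection 3.2 we assume that
\begin{equation}\label{Ass}
\kappa=1\quad\text{and}\quad\sup_M|\nabla^nR|<\infty\ \text{ for every }n.
\end{equation}
The second condition serves only to justify differentiations. Apart from Lemma \ref{Lreg}, no constant depends on it.

Let $\lambda\ge1$, let $N=N(d,\alpha)\ge1$ be a large constant, and define
$$
W(v):=N\big(\lambda+|v|^2/\lambda\big),\qquad\sK_\lambda:=\sK+W.
$$
Since $1/W=(N\lambda)^{-1}\<v/\lambda\>^{-2}$, for $N$ large we have
\begin{equation}\label{W}
|v|\le W/N,\qquad|\nabla W|\le W,\qquad|A(1/W)|\le1/2.
\end{equation}
Let $L_t$ be the L\'evy process on $\mR^d$ with generator $-A$. Starting from $(e,v)$, put $V_t:=v+L_t$ and solve the ordinary differential equation $\dot e_t=-V_t\cdot H(e_t)$. Set
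$$
P^0_tf(e,v):=\mE f(e_t,V_t),\qquad P_tf(e,v):=\mE\Big[\e^{-\int_0^tW(V_s)\dif s}f(e_t,V_t)\Big].
$$
For each path of $L$, the map $(e,v)\mapsto(e_t,V_t)$ preserves the measure. Hence both semigroups consist of positive contractions of every $L^q(E)$, and $\|P_t\|_{q\to q}\le\e^{-\lambda t}$. They preserve $k$-tensors because $L$ is isotropic. By definition,
\begin{equation}\label{kill}
\int_0^\infty P_tW\,\dif t\le1.
\end{equation}

Let $C_b^\infty(E)$ be the space of smooth functions that are bounded together with all their iterated derivatives along $Y$ and $\nabla_v$. The next lemma is proved in Appendix 5.1.

\begin{lemma}\label{Lreg}
If $f\in C^\infty_b(E)$, then $u(t):=P_tf$ belongs to $C^\infty_b(E)$, locally uniformly in $t\ge0$. Its derivatives are jointly continuous, and $\sK_\lambda u=0$ in the classical sense.
\end{lemma}

The hypoelliptic gain of derivatives comes from the following estimate.

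\begin{lemma}\label{Lgrad}
If $N=N(d,\alpha)$ is large enough, then for every $r\in(1,2]$, every $k$-tensor $f\in C_b^\infty(E)$ with $k\le2$, and every $t>0$,
\begin{equation}\label{grad}
(t\wedge\lambda^{-1})^{1/\alpha}|\nabla_vP_tf|+(t\wedge\lambda^{-1})^{1/\gamma}|HP_tf|\preceq(P^0_t|f|^r)^{1/r}.
\end{equation}
\end{lemma}

\begin{proof}
We may take $f$ real. By the semigroup property and $|P_sf|^r\le P^0_s|f|^r$, we may also take $t\le1/\lambda$. There are three steps.

\medskip\noindent
{\bf (i)} Let $u=P_tf$, let $\eps\in(0,1/4]$, and define
$$
U_0:=u/\eps,\quad U_1:=t^{1/\alpha}\nabla_vu,\quad U_2:=t^{1/\gamma}Hu,\quad Z:=\big(U_0,\,U_1,\,U_1+\tfrac\gamma2U_2\big).
$$
Differentiating $\sK_\lambda u=0$ and using \eqref{comm}, we find
$$
\sK_\lambda U_0=0,\qquad\sK_\lambda U_1=\frac1t\Big(\frac{U_1}\alpha-U_2\Big)+F_1,\qquad\sK_\lambda U_2=\frac{U_2}{\gamma t}+F_2,
$$
where $F_1=-\eps t^{1/\alpha}\nabla W\otimes U_0$ and $F_2=t^{1/\gamma}[X,H]u$. By \eqref{equi}, \eqref{W} and $t\le1/\lambda\le1$,
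$$
|F_1|\le\eps W|Z|,\qquad|F_2|\preceq t|v|^2|U_1|+|v||U_0|\preceq N^{-1}W|Z|.
$$
The other terms contribute to $t\<Z,\sK_\lambda Z\>$ the amount
$$
\Big\<U_1,\frac{U_1}\alpha-U_2\Big\>+\Big\<U_1+\frac\gamma2U_2,\frac{U_1}\alpha-\frac{U_2}2\Big\>\le C_1|U_1|^2,
$$
with $C_1=C_1(\alpha)$, because the coefficient of $|U_2|^2$ is $-\gamma/4$. Consequently, for large $N$,
\begin{equation}\label{g1}
\<Z,\sK Z\>\le\frac{C_1}t|U_1|^2-\Big(1-2\eps-\frac CN\Big)W|Z|^2\le\frac{C_1}t|U_1|^2 .
\end{equation}

\medskip\noindent
{\bf (ii)} For $\eta>0$ put $\Phi(z):=(\eta^2+|z|^2)^{r/2}$ and $S:=(\eta^2+|Z|^2)^{1/2}$. Then
\begin{equation}\label{g2}
\sK\Phi(Z)=rS^{r-2}\<Z,\sK Z\>-\mathcal D,
\end{equation}
where $\mathcal D=\sum_a\nabla^2\Phi(Z)(\p_{v_a}Z,\p_{v_a}Z)$ if $\alpha=2$, and
$$
\mathcal D=c_{d,\alpha}\int_{\mR^d}\big[\Phi(Z+\delta_hZ)-\Phi(Z)-\nabla\Phi(Z)\cdot\delta_hZ\big]\frac{\dif h}{|h|^{d+\alpha}}
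$$
if $\alpha<2$. Let $\ell:=\eps t^{1/\alpha}$, so that $U_1=\ell\nabla_vU_0$. We claim that
\begin{equation}\label{g3}
\mathcal D\ge c\,\ell^{-\alpha}S^{r-2}|U_1|^2,\qquad c=c(d,\alpha,r)>0.
\end{equation}
We have $\nabla^2\Phi(z)\ge r(r-1)(\eta^2+|z|^2)^{(r-2)/2}$. For $\alpha=2$, the claim follows by keeping only the component $U_0$.

For $\alpha<2$, Taylor's formula shows that the square bracket is at least
$$
\tfrac{r(r-1)}2(S+|\delta_hZ|)^{r-2}|\delta_hZ|^2\ge\tfrac{r(r-1)}2S^{r-1}\frac{|\delta_hZ|^2}{S+|\delta_hZ|}.
$$
The function $y\mapsto y^2/(S+y)$ is convex and increasing on $[0,\infty)$. Restricting the integral to $|h|<\ell$ and applying Jensen's inequality, we obtain
$$
\mathcal D\ge c\,\ell^{-\alpha}S^{r-1}\frac{y^2}{S+y},\qquad y:=\fint_{|h|<\ell}|\delta_hZ|\,\dif h.
$$
Let $\varrho_\ell$ be a standard mollifier supported in $\{|h|<\ell\}$. An integration by parts gives
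$$
U_1=-\int\varrho_\ell(h)\,\delta_hU_1\,\dif h-\int\ell\nabla\varrho_\ell(h)\otimes\delta_hU_0\,\dif h.
$$
Thus $|U_1|\preceq y$. Since also $|U_1|\le S$, we get $y^2/(S+y)\ge c|U_1|^2/S$, which proves \eqref{g3}.

\medskip\noindent
{\bf (iii)} Choose $\eps$ so small that $c\eps^{-\alpha}\ge rC_1$. By \eqref{g1}--\eqref{g3}, $\sK\Phi(Z)\le0$. It\^o's formula shows that $s\mapsto\Phi(Z(t-s,e_s,V_s))$ is a bounded local submartingale on $[0,t)$, hence a submartingale. As $U_1$ and $U_2$ tend to zero at time zero,
$$
\Phi(Z(t))\le P_t^0\big(\eta^2+\eps^{-2}|f|^2\big)^{r/2}.
$$
Letting $\eta\to0$ gives \eqref{grad}.
\end{proof}

\subsection{Square function estimates}

Fix $p\in(1,\infty)$. A family of linear operators from a closed subspace of $L^p$ into $L^p$ is \emph{$R$-bounded} if
$$
\|(T_jf_j)\|_{L^p(\ell^2)}\le C\|(f_j)\|_{L^p(\ell^2)}
$$
for all finite choices of $T_j$ in the family and $f_j$ in the subspace. Sums and products of $R$-bounded families are $R$-bounded. So is a single bounded operator, by Khintchine's inequality.

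We call a semigroup $S_s=\e^{-sD}$ \emph{admissible} if it consists of positive contractions of every $L^q$, $1\le q\le\infty$, and is strongly continuous for $1<q<\infty$. Let $H_0^\infty$ be the class of holomorphic functions on $\{|\arg z|<3\pi/4\}$ with $|\psi(z)|\le C(|z|\wedge|z|^{-1})^\delta$ for some $\delta>0$. The following facts are classical.

\begin{lemma}\label{Lsq}
Let $S_s=\e^{-sD}$ be admissible. The constants below do not depend on the semigroup.
\begin{enumerate}[(i)]
\item Let $q\in(1,\infty)$ and $M_j=\int_0^\infty\phi_j(s)S_s\dif s$, where the $\phi_j$ are nonincreasing probability densities. Then
$$
\|(M_jf_j)\|_{L^p(\ell^q)}\le C_{p,q}\|(f_j)\|_{L^p(\ell^q)}.
$$
If the semigroup is symmetric and Markov, the same holds for $M_j=S_{s_j}$.
\item Let $\psi\in H_0^\infty$ and $\mu_j=2^j\lambda$. Then
\begin{align*}
\|(\psi(D/\mu_j)f)\|_{L^p(\ell^2)}&\le C_{p,\psi}\|f\|_p,\\
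\Big\|\sum_j\psi(D/\mu_j)f_j\Big\|_p&\le C_{p,\psi}\|(f_j)\|_{L^p(\ell^2)}.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
For $q=\infty$, (i) follows from positivity and the Hopf-Dunford-Schwartz maximal theorem, or Stein's maximal theorem in the symmetric case \cite{St}. The case $q=1$ follows by duality, and the others by interpolation.

For any signs, $\sum_j\pm\psi(D/\mu_j)$ is bounded on $L^p$ by a constant $C_{p,\psi}$. This is the $H^\infty$-calculus of positive contraction semigroups, which is obtained from Mikhlin's theorem by transference \cite[Section 10.7]{HNVW}. Khintchine's inequality gives the first bound in (ii). The second is its dual.
\end{proof}

The next theorem turns a smoothing estimate of order $\sigma$ into a maximal estimate of any smaller order $\theta\le1$. It is a variant of the comparison principle of \cite{KKW}.

\begin{theorem}\label{Tcomp}
Let $\e^{-s\Lambda}$ and $\e^{-sD}$ be admissible on the same measure space, with $\|\e^{-s\Lambda}\|_{p\to p}\le\e^{-\lambda s}$. Let $\mX\subset L^p$ be a closed subspace invariant under $\e^{-s\Lambda}$, let $\chi$ be a function with $|\chi|\le1$, and put $\cJ_\mu:=\mu(\mu+\Lambda)^{-1}$. Suppose that for some $\sigma>0$ and some integer $m\ge1$ the family
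$$
\{\mu^{-\sigma}D^\sigma\chi\cJ_\mu^m:\ \mu\ge\lambda\}
$$
is defined and $R$-bounded on $\mX$, with bound $C_0$. If $0<\theta\le1$ and $\theta<\sigma$, then for $u\in\mX\cap{\rm Dom}(\Lambda^\theta)$ we have $\chi u\in{\rm Dom}(D^\theta)$ and
$$
\|D^\theta\chi u\|_p\le C(p,\theta,\sigma,m,C_0)\|\Lambda^\theta u\|_p.
$$
\end{theorem}

\begin{proof}
Let $\Theta(z):=2(1+z)^{-m}-(1+z)^{-2m}$. Since $\Theta(z)=1+O(z^2)$ at the origin,
$$
\psi(z):=z^{-\theta}(1+z)^m\big(\Theta(z/2)-\Theta(z)\big)\in H^\infty_0.
$$
Put $\mu_j=2^j\lambda$ and $f_j:=\psi(\Lambda/\mu_j)\Lambda^\theta u$ for $j\ge0$, and then add $\lambda^\theta(2-\cJ^m_\lambda)u$ to $f_0$. As $\Theta(\Lambda/\mu)u\to u$ when $\mu\to\infty$, telescoping gives
$$
\chi u=\sum_{j\ge0}\mu_j^{-\theta}w_j,\qquad w_j:=\chi\cJ_{\mu_j}^mf_j.
$$
The decay of the semigroup implies $\lambda^\theta\|u\|_p\le\|\Lambda^\theta u\|_p$. By Lemma \ref{Lsq} and the hypothesis,
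$$
\|(w_j)\|_{L^p(\ell^2)}+\|(\mu_j^{-\sigma}D^\sigma w_j)\|_{L^p(\ell^2)}\le C\|(f_j)\|_{L^p(\ell^2)}\le C\|\Lambda^\theta u\|_p.
$$
Take an integer $n>\sigma$ and let $\zeta(z):=(1-z^n(1+z)^{-n})^2$. The functions $\psi_1:=z^\theta\zeta$ and $\psi_2:=z^{\theta-\sigma}(1-\zeta)$ belong to $H_0^\infty$, and $z^\theta=\psi_1+\psi_2z^\sigma$. Hence
$$
\mu_j^{-\theta}D^\theta w_j=\psi_1(D/\mu_j)w_j+\psi_2(D/\mu_j)\mu_j^{-\sigma}D^\sigma w_j.
$$
By Lemma \ref{Lsq}(ii), the sum over $j$ converges in $L^p$ and has norm at most $C\|\Lambda^\theta u\|_p$. Since $D^\theta$ is closed, the result follows.
\end{proof}

The last tool is a Poincar\'e type inequality for the horizontal heat flow. It is proved in Appendix 5.2.

\begin{lemma}\label{Lhor}
Let $\kappa=1$. If $s_j\in(0,1]$ and $w_j,Yw_j\in L^p(OM)$, then
$$
\big\|\big(s_j^{-1/2}(1-\e^{s_j\Delta_H})w_j\big)\big\|_{L^p(\ell^2)}\preceq\big\|\big(|w_j|+|Yw_j|\big)\big\|_{L^p(\ell^2)}.
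$$
\end{lemma}

\section{$L^p$-maximal regularity on the tangent bundle}

Here is our main result.

\begin{theorem}\label{Main}
Let $M$ be a complete $d$-dimensional Riemannian manifold with $|{\rm Sec}|\le\kappa^2$, $\kappa\ge0$. Let $\alpha\in(0,2]$ and $p\in(1,\infty)$. There is a constant $C=C(d,p,\alpha)$ such that for all $u\in C_c^\infty(\mR\times TM)$,
\begin{equation}\label{main}
\begin{split}
&\|(-\Delta_v)^{\frac\alpha2}u\|_p+\|(\p_t+X)u\|_p+\|(-\Delta_H)^{\frac{\alpha}{2(1+\alpha)}}u\|_p\\
&\qquad\le C\big(\|\sK u\|_p+\kappa\,\||v|u\|_p\big).
\end{split}
\end{equation}
If $\kappa>0$, the right side also bounds
\begin{equation}\label{time}
\big\|(\kappa^{-1/(1+\alpha)}+|v|)^{-\gamma}\,|\p_t|^\gamma u\big\|_p.
\end{equation}
\end{theorem}

\begin{remark}
The theorem extends to distributional solutions of \eqref{eq} with $f\in L^p$ and $\<v\>^2u\in L^p$. Indeed, cutoffs in $(t,x)$ with small gradients and a partition of unity reduce the approximation of $u$ to one chart. In a local orthonormal frame, $A$ commutes with convolutions, and the coefficients of $X$ have gradients $O(\<v\>^2)$. Friedrichs' lemma and a cutoff in $v$ then approximate $u$ by test functions in the norm $\|\sK u\|_p+\|\<v\>u\|_p$.
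\end{remark}

For confined operators the weight is absorbed, and we obtain Lebeau's estimate in $L^p$.

\begin{corollary}\label{Cor}
Let $M$ and $p$ be as above. Consider either of the following settings:
\begin{enumerate}[(a)]
\item $\mathscr P=X-\Delta_v+|v|^2$, and $\|\cdot\|$ is the norm of $L^p(TM,\dif x\dif v)$;
\item $\mathscr P=X-\Delta_v+v\cdot\nabla_v$, and $\|\cdot\|$ is the norm of $L^p(TM,\e^{-|v|^2/2}\dif x\dif v)$.
\end{enumerate}
There is $C=C(d,p,\kappa)$ such that for all $u\in C_c^\infty(TM)$ and $\tau\in\mR$,
\begin{align*}
&\|\nabla_v^2u\|+\|\<v\>\nabla_vu\|+\|\<v\>^2u\|+\|(X-\ii\tau)u\|+\|(-\Delta_H)^{1/3}u\|\\
&\qquad+\|(|\tau|/\<v\>)^{2/3}u\|+|\tau|^{1/2}\|u\|\le C\big(\|(\mathscr P-\ii\tau)u\|+\|u\|\big).
\end{align*}
\end{corollary}

\subsection{Maximal regularity of the killed operator}

We still assume \eqref{Ass}. On $\mR\times E$ define the admissible semigroups
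$$
T_sf(t,\cdot):=P_s\big[f(t-s,\cdot)\big],\qquad T^0_sf(t,\cdot):=P^0_s\big[f(t-s,\cdot)\big].
$$
By It\^o's formula, the $L^p$-generator of $T_s$ equals $-\sK_\lambda$ on $C_c^\infty$, and we keep this notation for it. Put
$$
\cJ_\mu:=\mu(\mu+\sK_\lambda)^{-1},\qquad m:=\lceil2+1/\alpha\rceil.
$$
Let $\mX_k$ be the space of $k$-tensors in $L^p(\mR\times E)$. It is closed and invariant under $T_s$. Averaging over $O(d)$ shows that its smooth compactly supported elements are dense.

\begin{lemma}\label{LR}
We have $\|W\sK_\lambda^{-1}\|_{p\to p}\le2$. The following families, indexed by $\mu\ge\lambda$, are $R$-bounded with bounds independent of $\lambda$:
\begin{enumerate}[(i)]
\item $\cJ_\mu$, $\mu^{-1}W\cJ_\mu$ and, for fixed $\theta\in(0,1)$, $\mu^{-\theta}\sK_\lambda^\theta\cJ_\mu$, on $L^p$;
\item $\mu^{-1/\alpha}\nabla_v\cJ_\mu^m$ and $\mu^{-1/\gamma}H\cJ_\mu^m$, on $\mX_k$ for $k\le2$;
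\item for $k\le2$, certain operators $\cS_\mu:\mX_k\to\mX_{k+1}$ which satisfy
\begin{equation}\label{factor}
\mu^{-1/\alpha}\nabla_v\cJ_\mu^{m+1}=\cJ_\mu\cS_\mu.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{W}, $\sK_\lambda(1/W)\ge1/2$, so It\^o's formula gives $\int_0^\infty P_s1\,\dif s\le2/W$. Thus $W\sK_\lambda^{-1}$ has norm at most $2$ on $L^\infty$. For $f\ge0$, let $\bar f(v)$ be its integral in $(t,e)$. The symmetry of $\e^{-s(A+W)}$ on $\mR^d$ and \eqref{kill} give
$$
\int W\sK_\lambda^{-1}f=\int_0^\infty\!\!\int_{\mR^d}W\,\e^{-s(A+W)}\bar f\,\dif v\,\dif s\le\int f .
$$
The $L^p$-bound follows by interpolation.

\medskip\noindent
(i) The family $\cJ_\mu$ is covered by Lemma \ref{Lsq}(i). The second family is dominated by one positive operator, since $|\mu^{-1}W\cJ_\mu f|\le W\sK_\lambda^{-1}|f|$. For the third we use
$$
\mu^{-\theta}\sK_\lambda^\theta\cJ_\mu=\frac{\sin\pi\theta}\pi\int_0^\infty(1-\cJ_{\nu\mu})\cJ_\mu\,\nu^{\theta-1}\dif\nu.
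$$
As $(1-\cJ_{\nu\mu})\cJ_\mu=\nu^{-1}\cJ_{\nu\mu}(1-\cJ_\mu)$, for fixed $\nu$ these operators have $R$-bound $\preceq1\wedge\nu^{-1}$. This is integrable against $\nu^{\theta-1}\dif\nu$.

\medskip\noindent
(ii) We have $\cJ_\mu^m=\int_0^\infty\pi_\mu(s)T_s\dif s$ with $\pi_\mu(s)=\mu^ms^{m-1}\e^{-\mu s}/(m-1)!$. Since $m-1\ge1/\gamma$,
$$
\pi_\mu(s)(1\wedge\mu s)^{-1/\gamma}\preceq\mu\e^{-\mu s/2}.
$$
Choose $1<r<p\wedge2$, and let $f\in\mX_k\cap C_c^\infty$. For $\mu\ge\lambda$, Lemma \ref{Lgrad} and Jensen's inequality yield
$$
\mu^{-1/\alpha}|\nabla_v\cJ_\mu^mf|+\mu^{-1/\gamma}|H\cJ_\mu^mf|\preceq\Big(\int_0^\infty\mu\e^{-\mu s/2}\,T_s^0|f|^r\,\dif s\Big)^{1/r}.
$$
It remains to apply Lemma \ref{Lsq}(i) in $L^{p/r}(\ell^{2/r})$ and to use density.

\medskip\noindent
(iii) Let $f$ be as in (ii), let $\phi=T_{s'}f$, and write $\widetilde Hw:=Hw+\nabla W\otimes w$. Since $\nabla_v\sK_\lambda=\sK_\lambda\nabla_v+\widetilde H$, It\^o's formula gives
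$$
\nabla_vT_s\phi=T_s\nabla_v\phi-\int_0^sT_{s-\tau}\widetilde HT_\tau\phi\,\dif\tau.
$$
The local martingale involved is bounded, by Lemma \ref{Lreg} and $|\nabla W|\le W$. Integrate this identity against $\mu\e^{-\mu s}\dif s\;\pi_\mu(s')\dif s'$. The integrals converge absolutely at each point by \eqref{grad} and \eqref{kill}. We get \eqref{factor} with
$$
\cS_\mu:=\mu^{-1/\alpha}\nabla_v\cJ_\mu^m-\mu^{-1/\gamma}\widetilde H\cJ_\mu^{m+1}.
$$
This family is $R$-bounded by (i) and (ii), because $\mu^{-1/\gamma}|\nabla W|\le\mu^{-1}W$. The identity extends to $\mX_k$ by density.
\end{proof}

Identity \eqref{factor} produces higher vertical derivatives from first order estimates on tensors. This is why derivatives of the curvature never enter the constants.

\begin{proposition}\label{Pkill}
Assume \eqref{Ass}. Let $\lambda\ge1$ and $\chi:=1_{\{|v|\le2\lambda\}}$. For $u\in\mX_0\cap{\rm Dom}(\sK_\lambda)$,
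\begin{equation}\label{killed}
\|Au\|_p+\|B\chi u\|_p+\lambda^{-\gamma}\||\p_t|^\gamma\chi u\|_p\preceq\|\sK_\lambda u\|_p.
\end{equation}
\end{proposition}

\begin{proof}
We treat the three terms in turn, each time by Theorem \ref{Tcomp} with $\Lambda=\sK_\lambda$.

\medskip\noindent
{\bf (i)} Let $I(\theta,k)$ be the statement that $A^\theta\sK_\lambda^{-\theta}$ is bounded on $\mX_k$, with norm $\preceq1$. Clearly $I(0,3)$ holds. Suppose that $I(\theta,k+1)$ holds, where $0\le\theta\le2/3$ and $k\le2$. Let $\mathcal R:=-\nabla_v(-\Delta_v)^{-1/2}$ be the Riesz transform in $v$, so that $A^{1/\alpha}=\mathcal R\cdot\nabla_v$. By \eqref{factor}, on $\mX_k$,
$$
\mu^{-\theta-1/\alpha}A^{\theta+1/\alpha}\cJ_\mu^{m+1}=\mathcal R\cdot\big(A^\theta\sK_\lambda^{-\theta}\big)\big(\mu^{-\theta}\sK_\lambda^\theta\cJ_\mu\big)\cS_\mu .
$$
This family is $R$-bounded by Lemma \ref{LR}. Since $1/\alpha>1/3$, Theorem \ref{Tcomp} with $D=A$, $\sigma=\theta+1/\alpha$ and no cutoff gives $I(\theta+1/3,k)$. Three such steps lead to $I(1,0)$, which is the bound on $\|Au\|_p$.

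\medskip\noindent
{\bf (ii)} For a $0$-tensor $w$, \eqref{equi} gives $\chi|Gw|\preceq\lambda|\nabla_vw|$. Hence, by Lemma \ref{LR}, the families $\mu^{-1/\gamma}Y\chi\cJ_\mu^m$ and $\mu^{-1/\gamma}\chi\cJ^m_\mu$ are $R$-bounded on $\mX_0$. Put $s_\mu:=\mu^{-2/\gamma}\le1$. For fixed $\tau>0$, the family
$$
(1-\e^{\tau s_\mu\Delta_H})\chi\cJ_\mu^m,\qquad\mu\ge\lambda,
$$
has $R$-bound $\preceq\sqrt\tau\wedge1$. This follows from Lemma \ref{Lhor} when $\tau\le1$, and from Lemma \ref{Lsq}(i) when $\tau>1$. By \eqref{frac},
$$
\mu^{-4/3}B^{4/3}\chi\cJ_\mu^m=c\int_0^\infty(1-\e^{\tau s_\mu\Delta_H})\chi\cJ_\mu^m\,\frac{\dif\tau}{\tau^{1+2\gamma/3}}.
$$
As $2\gamma/3<1/2$, this family is $R$-bounded too. Apply Theorem \ref{Tcomp} with $D=B$, $\sigma=4/3$ and $\theta=1$.

\medskip\noindent
{\bf (iii)} Integrating the equation of Lemma \ref{Lreg} against $\pi_\mu$ and using density, we have in the sense of distributions
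$$
\p_t\cJ_\mu^m=\mu\big(1-(A+W)\sK_\lambda^{-1}\big)(1-\cJ_\mu)\cJ_\mu^{m-1}-v\cdot H\cJ_\mu^m\quad\text{on }\mX_0.
$$
By step (i) and Lemma \ref{LR}, the family $\mu^{-1/\gamma}\lambda^{-1}\p_t\chi\cJ_\mu^m$ is $R$-bounded. The Hilbert transform lets us replace $\p_t$ by $|\p_t|$. Apply Theorem \ref{Tcomp} with $D=\lambda^{-\gamma}|\p_t|^\gamma$, $\sigma=1/\gamma$ and $\theta=1$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}

Assume first \eqref{Ass}. We apply \eqref{killed} to $\chi_ju$ with $\lambda=2^j$. On the support of $\chi_j$, both $\lambda$ and $W$ are comparable to $\<v\>$. Moreover,
$$
\sK_\lambda(\chi_ju)=\chi_j\sK u+[A,\chi_j]u+W\chi_ju.
$$
Therefore
\begin{align*}
&\|\chi_jAu\|_p+\|\chi_jBu\|_p+\|\chi_j\<v\>^{-\gamma}|\p_t|^\gamma u\|_p\\
&\qquad\preceq\|\chi_j\sK u\|_p+\|\chi_j\<v\>u\|_p+\|[A,\chi_j]u\|_p.
\end{align*}
Take the $\ell^p$-norm in $j$, and note that $\sum_j\chi_j^p$ is comparable to $1$. The commutators are absorbed by \eqref{cut}, and then $\|u\|_p$ is absorbed by \eqref{unc}. We obtain
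$$
\|Au\|_p+\|Bu\|_p+\|\<v\>^{-\gamma}|\p_t|^\gamma u\|_p\preceq\|\sK u\|_p+\||v|u\|_p.
$$
Since $(\p_t+X)u=\sK u-Au$, the theorem holds under \eqref{Ass}.

Next let $\kappa>0$ be arbitrary, with all $\nabla^nR$ still bounded. The metric $\kappa^2g$ has $|{\rm Sec}|\le1$, and its horizontal fields are $H/\kappa$. Put $\ell:=\kappa^{-1/(1+\alpha)}$ and apply the estimate for this metric to $u(\ell^\alpha t,e,\ell v)$. Up to a common Jacobian, each term equals $\ell^\alpha$ times the corresponding term of \eqref{main} or \eqref{time}. This proves the theorem whenever all $\nabla^nR$ are bounded, and in particular for compact $M$.

The constant does not depend on the bounds for $\nabla^nR$, so this assumption can be removed by smoothing the metric, as we do in Appendix 5.3. Finally, the case $\kappa=0$ follows by letting $\kappa\downarrow0$. \qed

\subsection{Proof of Corollary \ref{Cor}}

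Here $\alpha=2$, constants may depend on $\kappa$, and we may assume $\kappa\ge1$. We prove the estimate in $L^p(\dif x\dif v)$ for
$$
\mathscr P=X-\Delta_v+b\,v\cdot\nabla_v+a|v|^2,\qquad a>0,\ b\in\mR,
$$
with constants depending also on $a,b$. Let $f:=(\mathscr P-\ii\tau)u$ and $\omega:=\<v\>^2$. Multiply by $\omega^{p-1}|u|^{p-2}\bar u$, integrate, and take real parts. The terms $X$ and $\ii\tau$ give no contribution. Using $\Delta_v|u|^p\ge p\,{\rm Re}(|u|^{p-2}\bar u\Delta_vu)$ and moving the derivatives onto the weight, we get
$$
a\|\omega u\|_p^p\le\|f\|_p\|\omega u\|_p^{p-1}+C\int\omega^{p-1}|u|^p.
$$
By H\"older's inequality, $\|\omega u\|_p\preceq\|f\|_p+\|u\|_p$.

Now apply Theorem \ref{Main} to $\eps^{1/p}\phi(\eps t)\e^{-\ii\tau t}u$, where $\phi\in C_c^\infty(\mR)$ and $\|\phi\|_p=1$, and let $\eps\to0$. With the Calder\'on-Zygmund inequality in each fibre, this gives
\begin{align*}
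&\|\nabla_v^2u\|_p+\|(X-\ii\tau)u\|_p+\|Bu\|_p+\|(|\tau|/\<v\>)^{2/3}u\|_p\\
&\qquad\preceq\|f\|_p+\|\omega u\|_p+\|\<v\>\nabla_vu\|_p.
\end{align*}
The last term is absorbed by
$$
\|\<v\>\nabla_vu\|_p\le\delta\|\nabla^2_vu\|_p+C_\delta\|\omega u\|_p,
$$
which is the usual interpolation inequality, summed over balls of radius comparable to $\delta/\<v\>$. Also $|\tau|^{1/2}\le(|\tau|/\<v\>)^{2/3}+\<v\>^2$ by Young's inequality. This proves the estimate for $\mathscr P$, and in particular (a).

For (b), write $u=\e^{|v|^2/(2p)}w$, so that $\|u\|=\|w\|_p$. The factor commutes with $X$ and $B$, and it conjugates the operator in (b) to
$$
X-\Delta_v+\Big(1-\frac2p\Big)v\cdot\nabla_v+\frac{p-1}{p^2}|v|^2-\frac dp .
$$
The estimate for $w$ then gives the estimate for $u$. \qed

\section{Optimality of the velocity weight}

\begin{theorem}\label{Rigid}
Let $M$ be complete with bounded curvature, $\alpha\in(0,2]$ and $p\in(1,\infty)$. Let $\omega\ge0$ be a locally bounded Borel function with $\omega(\rho)=o(\rho)$ as $\rho\to\infty$.
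\begin{enumerate}[(i)]
\item Suppose that for some $C$ and all $u\in C_c^\infty(\mR\times TM)$,
\begin{equation}\label{better}
\|Au\|_p\le C\big(\|\sK u\|_p+\|\omega(|v|)u\|_p\big).
\end{equation}
Then $\int_0^\infty|J|^\alpha\dif s=\infty$ for every nonzero Jacobi field $J$ along a unit speed geodesic. In particular, \eqref{better} fails if ${\rm Sec}\le-c<0$, or if $M$ has a hyperbolic closed geodesic.
\item Let $M$ have finite volume. Then \eqref{better} holds with $\|Au\|_p+\|Bu\|_p$ on the left if and only if $M$ is flat.
\end{enumerate}
\end{theorem}

\begin{proof}
The ``if'' part of (ii) is Theorem \ref{Main} with $\kappa=0$. We prove (i) and the ``only if'' part together. For (i), omit all terms containing $B$ or $J'$. Constants may depend on the constant in \eqref{better}.

\medskip\noindent
{\bf Step 1.} We claim that for every Jacobi field $J$ along a unit speed geodesic, and every bounded locally Lipschitz function $y$ on $\mR$,
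\begin{equation}\label{ode}
\||J|^\alpha y\|_{L^p(\mR)}+\||J'|^\gamma y\|_{L^p(\mR)}\le C\|y'+|J|^\alpha y\|_{L^p(\mR)}.
\end{equation}
Cutting off $y$ at scale $T$ changes the right side by at most $O(T^{1/p-1})$. By Fatou's lemma and mollification, we may thus assume $y\in C_c^\infty(\mR)$.

Let $\varphi_s$ be the geodesic flow and $z_0\in TM$ the initial vector of the geodesic. Choose a real $\phi_0\in C^\infty(TM)$ with $\nabla_v\phi_0(z_0)=J(0)$ and $H\phi_0(z_0)=-J'(0)$. Choose also $b_0\in C_c^\infty(\{1/2<|v|<2\})$. Put
$$
\phi(s,z):=\phi_0(\varphi_{-s}z),\qquad b(s,z):=y(s)b_0(\varphi_{-s}z),\qquad u_h:=b\,\e^{\ii\phi/h}.
$$
Since $(\p_s+X)\phi=0$, \eqref{equi} and \eqref{comm} give
$$
(\p_s+X)\nabla_v\phi=-H\phi,\qquad(\p_s+X)H\phi=R(\nabla_v\phi,v)v.
$$
This is the Jacobi equation, so $\nabla_v\phi=J(s)$ and $H\phi=-J'(s)$ at $(s,\varphi_sz_0)$.

Apply the assumed estimate to $u_h(\rho t,x,v/\rho)$ with $\rho=h^{-\gamma}$, and divide by $\rho$. As $h\to0$,
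\begin{equation}\label{semi}
\|h^\alpha Au_h\|_p+\|h^\gamma Bu_h\|_p\le C\|(\p_s+X+h^\alpha A)u_h\|_p+o(1).
\end{equation}
Let $(D,q)$ be either $(-\Delta_v,|\nabla_v\phi|^2)$ or $(-\Delta_H,|H\phi|^2)$, and let $D_h:=\e^{-\ii\phi/h}h^2D\,\e^{\ii\phi/h}$. On test functions $D_h=q+O(h)$. Hence
$$
\|\e^{-\tau D_h}b-\e^{-\tau q}b\|_p\le\int_0^\tau\|(D_h-q)\e^{-\tau'q}b\|_p\,\dif\tau'\to0.
$$
Also $\|b-\e^{-\tau D_h}b\|_p=O(\tau\wedge1)$ uniformly in $h\le1$. By \eqref{frac} and dominated convergence, $D_h^\theta b\to q^\theta b$ in $L^p$ for $0<\theta<1$, and this is clear for $\theta=1$. So we may pass to the limit in \eqref{semi}. We then let $|b_0|^p$ concentrate to the Dirac mass at $z_0$. Since $\varphi_s$ preserves the measure, we obtain \eqref{ode}.

\medskip\noindent
{\bf Step 2.} Let $J\ne0$, $a:=|J|^\alpha$ and $\beta:=\gamma p$. The zeros of $a$ are isolated. Given $I_-=[s_0-T_-,s_0]$, put $\eps:=(\int_{I_-}a)^{-1}$. Let $\vartheta$ be the continuous function that rises linearly from $0$ to $1$ on $I_-$ and is constant on either side. Apply \eqref{ode} to the Jacobi field $\eps^{1/\alpha}J$ and to
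$$
y(s):=\vartheta(s)\exp\Big(-\eps\int_{s_0}^sa\Big).
$$
Since $|y'+\eps ay|\le\e\,T_-^{-1}1_{I_-}$, we get
\begin{equation}\label{test}
\int_{s_0}^\infty\big(\eps^pa^p+\eps^{\beta/\alpha}|J'|^\beta\big)\exp\Big(-p\eps\int_{s_0}^sa\Big)\dif s\le CT_-^{1-p}.
\end{equation}
If $\int_{-\infty}^{s_0}a$ were finite, letting $T_-\to\infty$ would force $a=0$ on $[s_0,\infty)$. So this integral is infinite, and reversing the geodesic proves the first assertion of (i). The two examples in (i) carry exponentially decaying Jacobi fields.

Now let $I=[s_0,s_0+T]$ be any interval, and choose $T_-$ so that $\int_{I_-}a=\int_Ia$. By \eqref{test} and H\"older's inequality,
$$
T^{1-p}\le\int_I\eps^pa^p\le CT_-^{1-p},
$$
so $T_-\le CT$. Reversing the geodesic exchanges the two intervals, so also $T\le CT_-$. With $\bar a:=\fint_Ia$ we have $\eps=(T\bar a)^{-1}$, and \eqref{test} yields
\begin{equation}\label{RH}
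\fint_Ia^p\le C\bar a^p,\qquad\fint_I|J'|^\beta\le CT^{-\beta}\bar a^{\beta/\alpha}.
\end{equation}
The set $\{a\ge\bar a/2\}$ carries at least half of $\int_Ia$. By H\"older's inequality and \eqref{RH}, there is $c_0>0$, independent of $J$ and $I$, with
\begin{equation}\label{big}
|\{s\in I:\ a(s)\ge\bar a/2\}|\ge c_0T.
\end{equation}

\medskip\noindent
{\bf Step 3.} Suppose that $M$ has finite volume and is not flat. For a unit vector $z$, let $c_z$ be its geodesic. Let $\mathcal O$ be the set of $z$ for which $R(\cdot,\dot c_z)\dot c_z$ does not vanish identically. It is open, nonempty and invariant, so it carries an invariant probability measure $\mathfrak m$, the normalized Liouville measure.

For $z\in\mathcal O$, let $\mathcal N(z)$ be the space of parallel Jacobi fields along $c_z$. Its dimension is less than $d$. Let $\mathcal Y(z)$ be the space of Jacobi fields that are pointwise orthogonal to $\mathcal N(z)$. If $P\in\mathcal N(z)$ and $J$ is a Jacobi field, then $\<J,P\>''=0$ by the symmetry of the curvature. Hence orthogonality of the initial data persists, and $\mathcal Y(z)\neq\{0\}$.

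The spaces $\{J\in\mathcal Y(z):J'=0\text{ on }[-n,n]\}$ are finite dimensional and decrease to $\{0\}$, so they vanish for large $n$. By homogeneity and compactness, for all sufficiently large $n$,
\begin{equation}\label{good}
|J(0)|^\beta\le n\int_{-n}^n|J'|^\beta\dif s\quad\text{for all }J\in\mathcal Y(z).
\end{equation}
The Borel sets $\mathcal O_n$ on which \eqref{good} holds therefore increase to $\mathcal O$. Fix $n$ with $\mathfrak m(\mathcal O\setminus\mathcal O_n)\le c_0/4$, and let $T\ge8n/c_0$. By invariance and Fubini's theorem, there is $z\in\mathcal O$ with
$$
|\{s\in[0,T]:\varphi_sz\notin\mathcal O_n\}|\le c_0T/4.
$$
Take $0\ne J\in\mathcal Y(z)$ and $I=[0,T]$. By \eqref{big}, the set $\Sigma$ of those $s\in[n,T-n]$ with $\varphi_sz\in\mathcal O_n$ and $a(s)\ge\bar a/2$ has measure at least $c_0T/2$. Since $J(s+\cdot)\in\mathcal Y(\varphi_sz)$, \eqref{good} and \eqref{RH} give
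$$
\frac{c_0T}2\Big(\frac{\bar a}2\Big)^{\beta/\alpha}\le\int_\Sigma|J|^\beta\le2n^2\int_0^T|J'|^\beta\le Cn^2T^{1-\beta}\bar a^{\beta/\alpha}.
$$
This is impossible for large $T$.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{Lreg}}

Let $(E_i)$ be the frame $(Y,\nabla_v)$ of $E$, and write $[X,E_i]=\sum_jc_{ij}E_j$. By \eqref{struct} and \eqref{Ass}, the matrix $c$ and all its iterated derivatives along the frame are $O(\<v\>)$.

Fix a path of $L$. Translations in $v$ preserve the frame, so the differential $\mathcal M_t$ of $(e,v)\mapsto(e_t,V_t)$, written in this frame, solves $\dot{\mathcal M}_t=\mathcal M_t\,c(e_t,V_t)$. By induction and Gronwall's inequality, the derivatives of $\mathcal M_t$ of order at most $n$ are bounded by
$$
C_n\exp\Big(C_n\int_0^t\<V_s\>\dif s\Big).
$$
The same is true for the derivatives of positive order of $\int_0^tW(V_s)\dif s$. Since $C_n\<v\>-W(v)$ is bounded above, every derivative of $\e^{-\int_0^tW(V_s)\dif s}f(e_t,V_t)$ has a deterministic bound, locally uniformly in $t$. Dominated convergence gives the asserted boundedness and continuity.

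Let $\phi\in C_b^\infty(E)$. Apply It\^o's formula up to the exit time of $L$ from the ball of radius $\rho$, and use $\mP(\sup_{s\le h}|L_s|\ge\rho)\preceq h\rho^{-\alpha}$. Letting $h\to0$ and then $\rho\to\infty$, we find
$$
h^{-1}(P_h\phi-\phi)\to-(X+A+W)\phi\quad\text{pointwise}.
$$
With $\phi=P_tf$, this shows that $u$ has a continuous right derivative in $t$. Hence $u$ is $C^1$ in $t$, and $\sK_\lambda u=0$. \qed

\subsection{Proof of Lemma \ref{Lhor}}

Give $OM$ the complete metric for which $Y=(Y_1,\dots,Y_n)$ is orthonormal, where $n=d(d+1)/2$. As the $Y_i$ are divergence free, its Laplacian is $\sum_iY_i^2=\Delta_H+\Delta_G$, where $\Delta_G$ is the Laplacian of the fibres. The operator $\Delta_H$ is $O(d)$-invariant, so the heat semigroup of $OM$ is $Q_s=\e^{s\Delta_H}\e^{s\Delta_G}$. Thus
$$
1-\e^{s\Delta_H}=(1-Q_s)-\e^{s\Delta_H}(1-\e^{s\Delta_G}).
$$
By Lemma \ref{Lsq}(i), it suffices to prove the lemma with $Q_s$ and with $\e^{s\Delta_G}$ in place of $\e^{s\Delta_H}$. We treat $Q_s$. The same argument applies to $\e^{s\Delta_G}$ on each fibre.

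Fix $e\in OM$ and use the exponential coordinates $\Psi(h):=\exp(h\cdot Y)e$, as in \cite{TW}. Write $\p_{h_i}[\Psi(\tau h)]=\sum_j\mathcal B_{ij}(\tau)Y_j$. The structure functions in \eqref{struct} are bounded, so
$$
\mathcal B(0)=0,\qquad|\mathcal B'-{\rm Id}|\preceq|h||\mathcal B|.
$$
Hence $|\mathcal B(1)-{\rm Id}|\preceq|h|$ for $|h|\le1$. On a ball $\{|h|<2c\}$ with $c=c(d)$, the map $\Psi$ is therefore a local diffeomorphism, and the pulled back metric lies between $1/2$ and $2$ times the Euclidean one. We do not need $\Psi$ to be injective.

Extend this metric from $\{|h|\le c\}$ to $\mR^n$, keeping the same bounds. For a metric uniformly equivalent to the Euclidean one, the heat kernel satisfies the Nash-Aronson Gaussian upper bound, with constants depending only on $n$ and the equivalence constant \cite{SC}. So its Brownian motion from $0$ has density at most $Cs^{-n/2}\e^{-|h|^2/(Cs)}$, and leaves $\{|h|<c\}$ before time $s$ with probability at most $C\e^{-1/(Cs)}$. Until it leaves, its image under the local isometry $\Psi$ is a Brownian motion on $OM$.

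Fix $1<r<p\wedge2$. We split according to whether the exit has occurred, and use H\"older's inequality when it has. For $s\le1$,
\begin{align*}
|Q_sw-w|(e)&\preceq\int_{\mR^n}\e^{-|y|^2/C}\,|w(\exp(\sqrt s\,y\cdot Y)e)-w(e)|\,\dif y\\
&\quad+\sqrt s\,\big(|w|+(Q_s|w|^r)^{1/r}\big)(e).
\end{align*}
The integral is at most
$$
\sqrt s\int_{\mR^n}|y|\,\e^{-|y|^2/C}\Big[\fint_0^{\sqrt s}|Yw|(\exp(\tau y\cdot Y)e)\,\dif\tau\Big]\dif y .
$$
For fixed $y$, the bracket is an ergodic mean of a measure preserving flow. Lemma \ref{Lsq}(i) and Minkowski's inequality bound its contribution in $L^p(\ell^2)$. The term $(Q_s|w|^r)^{1/r}$ is handled by Lemma \ref{Lsq}(i) in $L^{p/r}(\ell^{2/r})$. \qed

\subsection{Smoothing the metric}

Let $M$ be complete and noncompact, with $|{\rm Sec}|\le\kappa^2$ and $\kappa>0$. By Shi's theorem \cite{Sh}, the Ricci flow starting from $g$ has a solution $g_\eps$ that is smooth on $M\times[0,\eps_0]$ and has the following properties. Each $g_\eps$ is complete, $|{\rm Sec}(g_\eps)|\le C_d\kappa^2$, and for $\eps>0$ all covariant derivatives of its curvature are bounded. So Theorem \ref{Main} holds for $g_\eps$, uniformly in $\eps>0$.

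Let $\iota_\eps:(TM,g_\eps)\to(TM,g)$ be the fibrewise isometry given by the positive square root of $g^{-1}g_\eps$. We apply the estimate to $u_\eps:=u\circ\iota_\eps$. The map $\iota_\eps$ intertwines the operators $A$ and the weights $|v|$ of the two metrics. Since $g_\eps\to g$ in $C^\infty_{loc}$ and $u$ has compact support, all terms other than the horizontal one converge as $\eps\to0$.

The horizontal diffusions converge in law, because their coefficients converge in $C^\infty_{loc}$ and the limit does not explode. Moreover $|u_\eps-\e^{s\Delta_H^\eps}u_\eps|\le C_u(s\wedge1)$. By \eqref{frac}, $B^\eps u_\eps\to Bu$ pointwise. Fatou's lemma now gives \eqref{main} and the bound for \eqref{time} for the metric $g$. \qed

\end{document}
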